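# Forced oscillations without friction: a sharp criterion and a smooth counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benevieri, Calamai, Furi and Pera proved that a periodically forced particle on a closed manifold of nonzero Euler characteristic has an unbounded branch of forced oscillations. With friction, the branch reaches every strength of the force. They conjectured that forced oscillations always exist without friction as well. We give a necessary and sufficient condition on the metric for the full conclusion of their theorem to hold without friction. The condition holds for all locally symmetric spaces and all manifolds with periodic geodesic flow. It fails for some metric on every closed manifold of dimension at least 4, so the conjecture is false. We also construct, on every even-dimensional sphere of dimension at least 22, a smooth metric and a smooth force $F(t,x)$ without delay that has no forced oscillation.

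## 1. Introduction

Let $X\subset\mathbb R^k$ be a closed connected smooth manifold of positive dimension, with the induced metric. By Nash's theorem every metric arises in this way. We write $Dx'$ for the covariant acceleration of a curve, that is, the tangential part of $x''$. We rescale time so that the forcing period is 1, and *periodic solution* always means 1-periodic solution. Put $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=C^1(\mathbb T,X)$. The length of $x\in\Omega$ is $L(x)$.

Give $C((-\infty,0],X)$ the compact-open topology. An *admissible force* is a bounded continuous map $F:\mathbb R\times C((-\infty,0],X)\to\mathbb R^k$, 1-periodic in $t$, with $F(t,\varphi)\in T_{\varphi(0)}X$, which on each compact set is Lipschitz in $\varphi$ for the supremum norm. With $x_t(\theta)=x(t+\theta)$, consider

$$Dx'=\lambda\big(F(t,x_t)-\varepsilon x'\big),\qquad \lambda\ge0. \tag{1}$$

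A *branch* is a connected set of periodic solution pairs $(\lambda,x)\in[0,\infty)\times\Omega$ that contains no pair $(0,\text{constant})$, but whose closure contains one.

### Previous results

**Theorem 0** ([1, Theorem 4.1]). *If $\chi(X)\ne0$, $F$ is admissible and $\varepsilon\ge0$, then (1) has an unbounded branch. If $\varepsilon>0$, the branch is unbounded in $\lambda$.*

For $\varepsilon=0$ the branch might escape to infinite speed at finite $\lambda$. It is conjectured in [1] that, nevertheless,

$$Dx'=F(t,x_t) \tag{2}$$

has a periodic solution whenever $\chi(X)\neq0$. The problem is stated there to be open even without delay; see also [3].

Furi and Pera proved existence without delay on the round spheres $S^2$ and $S^{2n}$ [7, 8]. Their result was extended to retarded forces in [2]. Further continuation and multiplicity results are in [4, 5]. Polekhin [11] treats frictionless motion in domains that geodesics leave in bounded time, under a boundary condition. For nonpositively curved targets, a priori bounds for perturbed harmonic map equations appear in [9]. To my knowledge, neither a counterexample nor a characterization was known.

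### New results

**Definition.** A Riemannian manifold is *tame* if for every $K$ there is $c$ with the following property. Every smooth homotopy of loops $(x_s)_{0\le s\le1}$, with $x_0$ constant and $|Dx_s'|\le K$ for all $s$, satisfies $L(x_1)\le c$.

The first theorem extends the last assertion of Theorem 0 to $\varepsilon=0$, in exactly the cases where this is possible.

**Theorem 1.** *The following are equivalent.*

1. *$\chi(X)\ne0$ and $X$ is tame.*
2. *For every admissible $F$, equation (1) with $\varepsilon=0$ has a branch unbounded in $\lambda$.*
3. *For every admissible $F$, equation (2) has a periodic solution.*
4. *For every continuous map $\mathcal N:\Omega\to C(\mathbb T,\mathbb R^k)$ with bounded image and $\mathcal N(x)(t)\in T_{x(t)}X$, the equation $Dx'=\mathcal N(x)$ has a solution.*

Statement 4 covers bounded continuous forces depending on present and past velocities, with no Lipschitz condition.

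**Theorem 2.** *The following closed manifolds, and their Riemannian products, are tame:*

- *(a) manifolds of nonpositive sectional curvature;*
- *(b) manifolds without conjugate points whose fundamental group is Gromov hyperbolic;*
- *(c) manifolds with periodic geodesic flow;*
- *(d) locally symmetric spaces, of any rank.*

Thus the conjecture holds, for example, on $\mathbb{CP}^n$, $\mathbb{HP}^n$, complex Grassmannians, products of round even-dimensional spheres, and Zoll surfaces. Part (a) is a standard convexity estimate, included because (d) needs it.

**Theorem 3.** *Every closed connected manifold of dimension at least 4 has a smooth metric that is not tame. For this metric, some admissible force has no periodic solution of (2).*

Delay is not essential to the failure.

**Theorem 4.** *For every even $n\ge22$ there are a $C^\infty$ metric on $S^n$ and a $C^\infty$ vector field $F(t,x)$, 1-periodic in $t$, such that $Dx'=F(t,x)$ has no 1-periodic solution.*

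Since $\chi=0$ in odd dimensions, the conjecture of [1] remains undecided only for surfaces. I do not claim that the bound 22 is optimal.

The proof of Theorem 2(c) develops the winding number idea of [7, 8], and that of 2(d) uses the classical adiabatic estimate of Born–Fock and Kato. The use of nilmanifolds is suggested by Thurston's example in [14].

## 2. Three lemmas

Let $\Pi_q$ be the orthogonal projection onto $T_qX$ and $\mathrm{II}$ the second fundamental form, so that $x''=\mathrm{II}(x',x')+Dx'$. Let $A_K\subset\Omega$ be the set of loops with Lipschitz derivative and $|Dx'|\le K$ almost everywhere.

**Lemma 5.**

- *(a) If $x\in A_K$, then $\big||x'(t)|-L(x)\big|\le K$ for all $t$.*
- *(b) The sets $A_K\cap\{L\le c\}$ are compact. If $x_j\to x$ in $A_K$, then $Dx_j'\to Dx'$ weak-$*$ in $L^\infty$.*
- *(c) For each sufficiently small $\delta>0$, every sufficiently long $x\in A_K$ satisfies*
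$$\delta/2\le|x(t+\delta/L(x))-x(t)|\le2\delta\quad\text{for all }t.$$
- *(d) $A_K$ is closed in $L^2(\mathbb T,\mathbb R^k)$, and its $L^2$ and $C^1$ topologies agree.*

*Proof.* The speed is $K$-Lipschitz, which gives (a). Hence $|x''|\le C(L+K)^2+K$, and (b) follows from Arzelà–Ascoli and weak-$*$ compactness.

By Taylor's formula, the chord length in (c) differs from $\delta$ by at most $C\delta^2/2+o(1)$ as $L\to\infty$. This proves (c).

Translations are equicontinuous along an $L^2$-convergent sequence. By (c), such a sequence in $A_K$ has bounded length, so (b) gives (d). ∎

A *ray* is a smooth family of loops $(x_s)_{s\ge0}$ with $x_0$ constant, $\sup_{s,t}|Dx_s'|<\infty$ and $L(x_s)\to\infty$.

**Lemma 6.** *The following are equivalent: (i) $X$ is tame; (ii) $X$ has no ray; (iii) for every $K$, each connected subset of $A_K$ containing a constant loop has bounded length.*

*Proof.* Clearly (i) implies (ii). Also (iii) implies (i), since the constant loops form a connected set. Suppose (iii) fails for a set $\mathcal C\subset A_K$. We construct a ray.

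Let $\operatorname{pr}$ be the nearest-point projection onto $X$. For $x\in A_K$ consider the convex set

$$E(x)=\{u\in W^{2,\infty}(\mathbb T,\mathbb R^k):\ \|u-x\|_{C^1}<\delta_x,\ \|u''-\mathrm{II}(x',x')\|_\infty<K+1\}.$$

We have $(\operatorname{pr}u)''=d\operatorname{pr}_u(u'')+d^2\operatorname{pr}_u(u',u')$. Moreover $d\operatorname{pr}_x=\Pi_x$, and $d^2\operatorname{pr}_x(x',x')=\mathrm{II}(x',x')$ is normal. So, if $\delta_x$ is small, every $u\in E(x)$ satisfies

$$\operatorname{pr}u\in A_{K+2},\qquad |L(\operatorname{pr}u)-L(x)|<1.$$

Let $U(x)$ be the open set of $y\in A_K$ with $\|y-x\|_{C^1}<\delta_x$ and $\|\mathrm{II}(y',y')-\mathrm{II}(x',x')\|_\infty<1$. Each $y\in U(x)$ lies in $E(x)$, and so do all sufficiently fine mollifications of $y$.

Cover each compact set $A_K\cap\{j\le L\le j+1\}$ by finitely many $U(x)$ centred in it. The chosen sets that meet $\mathcal C$ have an infinite, connected, locally finite intersection graph. König's lemma gives an infinite simple path $U(x^0),U(x^1),\dots$, where $U(x^0)$ contains a constant loop $u_0$. Necessarily $L(x^i)\to\infty$.

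Mollification gives smooth loops $u_i\in E(x^{i-1})\cap E(x^i)$ for $i\ge1$. Join $u_i$ to $u_{i+1}$ by a segment in $E(x^i)$, parametrized to be stationary near its ends. Applying $\operatorname{pr}$ gives a ray. ∎

**Lemma 7.** *Let $V$ be a smooth vector field on $X$ with finitely many zeros. There is a smooth field $W=cV+O(|V|^2)$, with $c>0$ and the same zeros, such that every 1-periodic solution of $Dx'=W(x)$ is constant.*

*Proof.* Scale $V$ so that $\|\nabla V\|_\infty<1$. Choose smooth fields $h_i$ with $\|h_i\|_{C^i}\le1$ whose span is dense in the continuous vector fields. Put

$$W_a=V+|V|^2\sum_i a_ih_i .$$

Restrict $a$ to a ball $\mathcal B\subset\ell^1$ about 0 so small that $W_a$ has the same zeros as $V$ and $\|\nabla W_a\|_\infty<1$. Let $x$ be a nonconstant 1-periodic solution for $W_a$, with least period $\tau=1/m$.

*Step 1: the velocity $v=x'$ never vanishes.* From $D^2v=\nabla_vW_a$ we get $\int_0^1|Dv|^2\le\int_0^1|v|^2$. If $v$ had a zero, the Dirichlet–Poincaré inequality for $|v|$ would give $\pi^2\int_0^1|v|^2\le\int_0^1|Dv|^2$. This would force $v\equiv0$.

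*Step 2: some arc is visited only once per least period.* Let $\kappa$ be the geodesic curvature vector of $x$. Suppose that $\kappa\ne0$ on a compact interval containing infinitely many self-intersection times. Since $x$ is an immersion, the corresponding pairs of times accumulate at a pair $t\ne u$ in $\mathbb R/\tau\mathbb Z$ with $x(t)=x(u)$.

By Rolle's theorem the two branches have the same tangent line and curvature vector there. The component of $W_a$ perpendicular to the curve is $|x'|^2\kappa$, so $x'(t)=\pm x'(u)$. The plus sign contradicts the minimality of $\tau$. The minus sign gives $x(t+r)=x(u-r)$ for all $r$, contradicting Step 1.

If instead $\kappa\equiv0$, then $x$ runs monotonically around a primitive closed geodesic. Each turn changes $|x'|^2$ by the same amount, which must be zero. So one turn is a period, and there are only finitely many self-intersections.

In both cases there is an interval $I\subset(0,\tau)$ such that $x(I)$ is an embedded arc, avoids the zeros of $V$, and is visited at no other time modulo $\tau$.

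*Step 3: transversality.* Varying $a$, with the initial data fixed, gives

$$D^2\xi+R(\xi,x')x'-\nabla_\xi W_a=(|V|^2h)(x),\qquad \xi(0)=D\xi(0)=0,$$

where $h=\sum_i\dot a_ih_i$. Any terminal value $(\xi(\tau),D\xi(\tau))$ is produced by a right side supported in $I$: cut off a solution of the homogeneous equation across $I$. By Step 2, that right side comes from a continuous field $h$ on $X$. By density, the derivative in $a$ of the time-$\tau$ map $\phi_a^\tau$ is surjective.

Consequently the pairs $(a,z)\in\mathcal B\times TX$ for which $z$ lies on a nonconstant orbit of least period $\tau$ form a separable Banach manifold. Here we use that these pairs are open among the solutions of $\phi_a^\tau(z)=z$. The projection to $\mathcal B$ is Fredholm of index zero.

A regular fibre is discrete, but it is also a union of nonconstant orbits. It is therefore empty. By the Sard–Smale theorem [13], some $a$ is a regular value for every $m$. ∎

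## 3. Proof of Theorem 1

**1 ⇒ 2.** Take the branch from Theorem 0 and adjoin a pair $(0,\text{constant})$ from its closure. If $\lambda$ were bounded on this set, its projection to $\Omega$ would be a connected subset of some $A_K$ containing a constant loop. Lemmas 6 and 5(a) would make the branch bounded, a contradiction.

**2 ⇒ 3.** By connectedness the branch meets $\lambda=1$.

**3 ⇒ 4.** Suppose $Dx'=\mathcal N(x)$ has no solution. Put $K=\sup_x\|\mathcal N(x)\|_\infty$ and $\mathcal H=L^2(\mathbb T,\mathbb R^k)$. For $e\in C(\mathbb T,\mathbb R^k)$ with $\|e\|_\infty\le K$, let

$$O_e=(\mathcal H\setminus A_K)\cup\{x\in A_K:\ \|e-\mathcal N(x)\|_\infty<\|Dx'-\mathcal N(x)\|_\infty\}.$$

By Lemma 5(b,d), the last norm is lower semicontinuous on the closed set $A_K\subset\mathcal H$. Hence $O_e$ is open. These sets cover $\mathcal H$, since $x\in O_{\mathcal N(x)}$ for $x\in A_K$.

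Take a locally finite, locally Lipschitz partition of unity $(\psi_i)$ with $\operatorname{supp}\psi_i\subset O_{e_i}$, and set $\mathcal E(u)=\sum_i\psi_i(u)e_i$. Then

$$\|\mathcal E(x)-\mathcal N(x)\|_\infty<\|Dx'-\mathcal N(x)\|_\infty\qquad(x\in A_K). \tag{3}$$

For a history $\varphi$, define $\varphi^{(t)}\in\mathcal H$ by $\varphi^{(t)}(t+\theta)=\varphi(\theta)$ for $-1<\theta\le0$. This depends continuously on $(t,\varphi)$ and is 1-Lipschitz in $\varphi$. Since $\mathcal E$ is Lipschitz on compact sets, the force

$$F(t,\varphi)=\Pi_{\varphi(0)}\big[\mathcal E(\varphi^{(t)})(t)\big]$$

is admissible. A periodic solution of (2) would lie in $A_K$ and satisfy $(x_t)^{(t)}=x$. Hence $Dx'-\mathcal N(x)=\Pi_x(\mathcal E(x)-\mathcal N(x))$, contradicting (3).

**4 ⇒ 1.** If $\chi(X)=0$, apply Lemma 7 to a nowhere vanishing field. The resulting equation has no periodic solution, so 4 fails.

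Now suppose $X$ is not tame. Take a ray $(x_s)$ with $x_0\equiv q$. A closed connected manifold has a smooth vector field with no zero outside a prescribed point. Lemma 7 therefore gives $W$ such that $Dz'=W(z)$ has no periodic solution except possibly $q$.

Define diffeomorphisms $\Psi_{s,t}$ of $X$ by

$$\Psi_{0,t}=\mathrm{id},\qquad \partial_s\Psi_{s,t}(p)=\Pi_{\Psi_{s,t}(p)}\,\partial_sx_s(t).$$

They are periodic in $t$ and satisfy $\Psi_{s,t}(q)=x_s(t)$. The substitution $x(t)=\Psi_{s,t}(z(t))$ turns $Dz'=W(z)$ into a smooth equation $Dx'=S_s(t,x,x')$, with $S_0=W$. Its only possible periodic solution is $x_s$.

Choose $K$ strictly larger than $\sup|W|$ and $\sup_{s,t}|Dx_s'|$, and truncate:

$$\widehat S_s=S_s/\max\{1,|S_s|/K\}.$$

A periodic solution for $\widehat S_s$ either equals $x_s$ or satisfies $\|Dx'\|_\infty=K$.

Since $L(x_s)\to\infty$, the set $\mathcal R=\{x_s:s\ge0\}$ is closed in $\Omega$. For the same reason there is a continuous $\tau:\Omega\to(0,\infty)$ with $\tau(x_s)>s$ for all $s$: take a sufficiently fast growing function of $L$.

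Let $\mathcal D$ be the set of loops $x$ with $\|Dx'\|_\infty=K$ that solve $Dx'=\widehat S_s(t,x,x')$ for some $s\in[0,\tau(x)]$. It is disjoint from $\mathcal R$. It is closed, because for convergent parameters $s$ the equation upgrades $C^1$ convergence to $C^2$ convergence. Choose a continuous $\omega:\Omega\to[0,1]$ equal to 1 on $\mathcal R$ and to 0 on $\mathcal D$. Put

$$\sigma=\omega\tau,\qquad \mathcal N(x)(t)=\widehat S_{\sigma(x)}(t,x(t),x'(t)).$$

Suppose $Dx'=\mathcal N(x)$. If $\|Dx'\|_\infty=K$, then $x\in\mathcal D$, so $\sigma(x)=0$ and $Dx'=W(x)$. This contradicts the choice of $K$. Otherwise $x=x_s$ with $s=\sigma(x)=\tau(x_s)>s$, which is absurd. So 4 fails. ∎

## 4. Proof of Theorem 2

Three facts follow directly from the definition.

- Products of tame manifolds are tame.
- A manifold is tame if and only if its universal cover is, since homotopies starting at constant loops lift to homotopies of loops.
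- A closed manifold is tame if it has an immersion $\iota$ into a tame manifold that takes parametrized geodesics to parametrized geodesics. Indeed, $D(\iota x)'=d\iota(Dx')$, and lengths change by bounded factors.

**(a)** For a loop in the universal cover with $|Dx'|\le K$, put $u(t)=\frac12d(x(t),x(0))^2$. Hessian comparison gives $u''\ge|x'|^2-KL$. Integration yields $L^2\le\int_0^1|x'|^2\le KL$.

**(b)** We use the local-to-global theorem [6, Chapter 3]: in a geodesic Gromov hyperbolic space there is $r$ such that a curve which is a $(1,1)$-quasigeodesic on every interval of length $r$ is a global quasigeodesic.

Lift a contractible loop with $|Dx'|\le K$ and $L>K$ to the universal cover, and parametrize it periodically by arc length. Its curvature is at most $K/(L-K)^2$. For large $L$, compactness of $X$ shows that each subarc of length $r$ stays within $1/2$ of the geodesic with the same initial vector. These geodesics minimize, since there are no conjugate points. The periodic curve would then be a global quasigeodesic, which is impossible. So $L$ is bounded.

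**(c)** Let $\phi_\theta$ be the geodesic flow on the unit tangent bundle, with period $\ell$. Its derivatives are bounded uniformly in $\theta$. For a smooth loop in $A_K$ with $L>K$, put $u=x'/|x'|$ and $\theta(t)=\int_0^t|x'|$.

The vector $u'$ is $|x'|$ times the generator of $\phi$, plus a vertical vector of norm at most $K/(L-K)$. Differentiating $\phi_{-\theta(t)}u(t)$ gives

$$\operatorname{dist}\big(\phi_{-L}u(0),u(0)\big)\le CK/(L-K).$$

Fix $\delta>0$ so small that $\phi_{-\delta}$ has no fixed point. For large integers $j$, the inequality excludes $L=j\ell+\delta$. A homotopy in $A_K$ cannot cross such a length.

**(d)** We first show that $SU(n)$, with the bi-invariant Frobenius metric, is tame. Write a smooth loop in $A_K$ as $g'=iHg$. Then $H$ is Hermitian and traceless, and $|H'|=|Dg'|\le K$. Let $\lambda_1(t)\ge\dots\ge\lambda_n(t)$ be its eigenvalues, and set

$$m_j=\int_0^1(\lambda_1+\dots+\lambda_j)\,dt,\qquad \Delta_j=2m_j-m_{j-1}-m_{j+1}=\int_0^1(\lambda_j-\lambda_{j+1})\,dt.$$

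The $m_j$ depend continuously on the loop, and $m_0=m_n=0$.

*Claim. If $\Delta_j>(n+2)K$, then $e^{im_j}\ne-1$.*

The eigenvalues are $K$-Lipschitz, so $\lambda_j-\lambda_{j+1}>nK$ at all times. Let $\widehat H$ be the derivation induced by $H$ on $\bigwedge^j\mathbb C^n$. Then $\|\widehat H'\|\le nK$. Its top eigenvalue $\mu=\lambda_1+\dots+\lambda_j$ is simple and is separated from the others by more than $nK$.

Choose a unit eigenvector $e(t)$ for $\mu(t)$, $0\le t\le1$, with $\langle e,e'\rangle=0$. Since $(\mu-\widehat H)e'$ is the projection of $\widehat H'e$ onto $e^\perp$, we have $|e'|<1$.

Put $\psi(t)=\bigwedge^j(g(t)g(0)^{-1})\,e(0)$ and $a=\langle e,\psi\rangle$, with the product linear in its second argument. Then $a(0)=1$ and $a'=i\mu a+\langle e',\psi\rangle$, so $|a(1)-e^{im_j}|<1$. Since $\psi(1)=e(0)$, also $|a(1)-1|<1$. Thus $|e^{im_j}-1|<2$, proving the claim.

Now choose an integer $d$ with $4\pi d>(n+2)K$, and put $c_j=\pi+2\pi d\,j(n-j)$ for $0\le j\le n$. At a constant loop, $m_j=0<c_j$ for all $j$. If some $m_j$ reached $c_j$ along a homotopy in $A_K$, then at the first such moment

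$$\Delta_j\ge2c_j-c_{j-1}-c_{j+1}=4\pi d,\qquad e^{im_j}=-1.$$

This contradicts the claim. Hence $m_1<c_1$ throughout. As $H$ is traceless, $|H|\le n^2\lambda_1$, so $L\le n^2c_1$. Thus $SU(n)$ is tame.

The universal cover of a closed locally symmetric space is a product of a nonpositively curved space and a symmetric space $G/G_0$ of compact type. Embed the compact semisimple group $G$ in some $SU(n)$, and let $\vartheta$ be its involution. The Cartan immersion $gG_0\mapsto g\vartheta(g)^{-1}$ takes the geodesic $g\exp(t\xi)G_0$ to the geodesic $g\exp(2t\xi)\vartheta(g)^{-1}$. The three facts above and the estimate in (a) complete the proof. ∎

## 5. Proof of Theorem 3

Consider a two-step nilpotent group with a left-invariant metric. Write its Lie algebra as an orthogonal sum $\mathfrak v\oplus\mathfrak z$, with $\mathfrak z$ central and containing all brackets. For $p\in\mathfrak z$ define $J_p\in\mathfrak{so}(\mathfrak v)$ by $\langle J_pw,\tilde w\rangle=\langle p,[w,\tilde w]\rangle$. If $g^{-1}g'=(w,p)$, Koszul's formula gives

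$$g^{-1}Dg'=(w'-J_pw,\ p'). \tag{4}$$

For the Heisenberg group $\mathbb C\times\mathbb R$, a curve $(\zeta,z)$ has

$$w=\zeta',\qquad p=z'-\tfrac12\operatorname{Im}(\bar\zeta\zeta'),\qquad J_pw=ipw.$$

Let $c:\mathbb T\to\mathbb C$ be the figure eight $(\sin u,\sin2u)$, scaled to length 1 and parametrized by arc length. Its rotation number and signed area vanish. So there are smooth periodic real functions $\theta$ and $a$ with $c'=e^{i\theta}$ and $a'=\frac12\operatorname{Im}(\bar cc')$. The loops

$$g_s(t)=\big(s\,c(t),\ s^2a(t)+\theta(t)\big),\qquad s\ge0,$$

have $w=se^{i\theta}$ and $p=\theta'$. By (4), their acceleration has norm $|\theta''|$, independently of $s$. Their length is at least $s$. The loops $(0,r\theta)$, $0\le r\le1$, join a constant loop to $g_0$ with the same acceleration bound. Hence the Heisenberg group is not tame, and neither is any manifold it covers isometrically.

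There is such a closed manifold $Y\subset\mathbb R^4$. The Klein bottle embeds in $\mathbb R^4$ with normal Euler number 4 [10]. The boundary $Y$ of a tubular neighbourhood is a circle bundle over the Klein bottle with nonzero Euler number, and therefore has Nil geometry [12, Theorem 5.3].

It follows that $Y\times\mathbb R^{n-3}$ embeds as an open subset of every $n$-manifold, $n\ge4$. Choose a metric that is a product near $Y\times\{0\}$. Then $Y$ is totally geodesic, so this metric is not tame. Theorem 1 supplies the force. ∎

## 6. Proof of Theorem 4

We first find a resonance for a twisted periodic problem on a nilmanifold. We use it to build a path of forces on $M=S^m$, $m=n-2$, along which the two equilibria of an autonomous force are moved and then disappear. Other periodic solutions may appear, but a test function separates them from these. Finally, we turn the parameter of the path into a position coordinate.

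### 6.1 A twisted resonance

**Lemma 8.** *There are a closed Riemannian 8-manifold $N$, an isometry $\Phi$ of $N$, and a smooth family of vector fields $f_t$, $0\le t\le1$, vanishing for $t$ near 0 and 1, with the following properties.*

- *(a) In a global orthonormal frame, $d\Phi$ is a constant matrix in $SO(8)$ without eigenvalue 1.*
- *(b) $\Phi$ has exactly two fixed points. They are the only geodesics satisfying $\nu(t+1)=\Phi\nu(t)$.*
- *(c) No $C^2$ curve satisfying $\nu(t+1)=\Phi\nu(t)$ solves $D\nu'=f_t(\nu)$ on $[0,1]$.*

*Proof.* Let $\mathfrak v_1=\mathfrak v_2=\mathbb C$, regarded as real Euclidean planes. Put $\mathfrak v=\mathfrak v_1\oplus\mathfrak v_2$ and $\mathfrak z=\mathfrak v_1\otimes_{\mathbb R}\mathfrak v_2$. Give $\mathfrak v\oplus\mathfrak z$ the group law

$$(u,v,z)(\tilde u,\tilde v,\tilde z)=(u+\tilde u,\ v+\tilde v,\ z+\tilde z+u\otimes\tilde v)$$

and the left-invariant metric defined by the Euclidean structure. Let $\Gamma_1=\mathbb Z[i]$ and $\Gamma_2=\mathbb Z[e^{i\pi/3}]$. Define $N$ as the left quotient by the lattice $\Gamma_1\times\Gamma_2\times(\Gamma_1\otimes\Gamma_2)$.

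Let $A_1$ and $A_2$ be multiplication by $i$ and $e^{i\pi/3}$. Put $A=A_1\oplus A_2$ and $B=A_1\otimes A_2$. The automorphism $A\oplus B$ preserves the lattice and induces an isometry $\Phi$. The eigenvalues of $B$ are $e^{\pm i\pi/6}$ and $e^{\pm5i\pi/6}$, so

$$\det(I-A)=2,\qquad\det(I-B)=1.$$

This proves (a), using a left-invariant frame.

The manifold $N$ is a principal torus bundle over $\mathfrak v/(\Gamma_1\oplus\Gamma_2)$. The map $A$ has two fixed points on the base. On each of the two invariant fibres, $\Phi$ is affine with linear part $B$ and has one fixed point.

For a curve with $\nu(t+1)=\Phi\nu(t)$, the velocity satisfies

$$w(1)=Aw(0),\qquad p(1)=Bp(0). \tag{5}$$

For a geodesic, (4) and (5) give first $p=0$ and then $w=0$. This proves (b).

For unit vectors $e\in\mathfrak v_1$ and $\tilde e\in\mathfrak v_2$, the operator $J_{e\otimes\tilde e}$ generates the rotations of the plane $\langle e,\tilde e\rangle$. Let $e_1,e_2$ be an orthonormal basis of $\mathfrak v_1$. A quarter turn in $\langle e_2,\tilde e\rangle$ conjugates the rotations of $\langle e_1,\tilde e\rangle$ to those of $\mathfrak v_1$. The same argument applies to $\mathfrak v_2$. Hence $A$ is a finite product of operators $\exp J_p$.

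Using bump functions with disjoint supports, we obtain $p_*\in C_c^\infty((0,1),\mathfrak z)$ such that the solution of $U'=J_{p_*}U$, $U(0)=I$, satisfies $U(1)=A$. Choose $\kappa\in C_c^\infty(0,1)$ with integral 1, and let $f_t$ be the left-invariant field

$$f_t=\big(\kappa(t)U(t)e_1,\ p_*'(t)\big).$$

For a solution as in (c), equations (4) and (5) force $p=p_*$. Variation of constants then gives $w(1)=Aw(0)+Ae_1$, contradicting (5). ∎

### 6.2 Placing the resonance in a sphere

The following estimate will be used twice.

**Lemma 9.** *Let $r>0$ and $R\ge r+4$. Let $y$ be a Euclidean $C^2$ curve on a compact interval of length at most 1, with $|y''|\le1$. Suppose $|y|<R$ in the interior and $|y|=R$ at the endpoints. Then*

$$\operatorname{meas}\{|y|\le r\}\le\frac{4r}{R-r}\operatorname{meas}\{r<|y|<R\}.$$

*Proof.* Suppose $|y(t_0)|\le r$ and put $v=y'(t_0)$. Then $|y'-v|\le1$ throughout, so $|v|\ge R-r-1\ge3$. Projecting onto $v$ shows that the measure on the left is at most $2r/(|v|-1)$. The measure on the right is at least $(R-r)/(|v|+1)$. ∎

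Let $Z$ be the locally product Riemannian manifold

$$Z=(N\times\mathbb R)/\big((\nu,u)\sim(\Phi\nu,u+20)\big).$$

It is parallelizable by Lemma 8(a), since $SO(8)$ is connected. As $m\ge20$ and $\dim Z=9$, Whitney's theorem embeds $Z$ in $\mathbb R^m$. The normal bundle is stably trivial and has rank greater than 9, so it is trivial. Thus $M=S^m$ contains an open copy of $Z\times\mathbb R^{m-9}$. Fix a metric on $M$ that is the product metric on $Z\times\{|\cdot|\le10\}$, and an isometric Euclidean embedding of $M$.

For $y\in\mathbb R^{m-8}$ with $|y|\le9$, define moving coordinates

$$\Theta_t(\nu,y)=\big([\nu,20t+y_1],\ y_2,\dots,y_{m-8}\big).$$

They satisfy $\Theta_{t+1}(\Phi\nu,y)=\Theta_t(\nu,y)$. In these coordinates the covariant acceleration is $(D\nu',y'')$.

Choose a smooth $\beta:\mathbb R^{m-8}\to[0,1]$, supported in the unit ball and equal to 1 near 0. For $s,t\in[0,1]$, define a force $P_s(t,\cdot)$ and a function $b(t,\cdot)$ in the coordinates $\Theta_t$ by

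$$P_s=\beta(y)\big(sf_t(\nu),\ y\big),\qquad b=\beta(y).$$

Extend both by zero to $M$ and periodically in $t$. The extensions are smooth.

**Lemma 10.** *Let $s:\mathbb T\to[0,1]$ be continuous, and let $x$ be a periodic solution of $Dx'=P_{s(t)}(t,x)$. Then either $\int_0^1b(t,x)\,dt\le1/2$, or $x(t)=\Theta_t(\nu(t),0)$ and this integral equals 1.*

*Call solutions of the second kind core solutions. There are exactly two core solutions when $s\equiv0$, and none when $s\equiv1$.*

*Proof.* Suppose $x$ does not always lie in the moving region $|y|<9$. Apply Lemma 9, with $r=1$ and $R=9$, to each visit to that region. This gives $\int b\le1/2$.

Otherwise $y$ is periodic and $y''=\beta(y)y$. Therefore $\int(|y'|^2+\beta(y)|y|^2)=0$. So $y$ is constant, and either $\beta(y)=0$ or $y=0$. In the latter case $\nu(t+1)=\Phi\nu(t)$ and $D\nu'=s(t)f_t(\nu)$ on $[0,1]$. Now apply Lemma 8. ∎

### 6.3 A path of forces with a separating function

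**Proposition 11.** *There are smooth families of periodic forces $E_s(t,q)$ and periodic functions $h_s(t,q)\in[-1,1]$ on $M$, $s\in\mathbb R$, with $h_s=\operatorname{sign}s$ for $|s|\ge1$, that have the following property.*

*$(*)$ If continuous functions $s_j:\mathbb T\to\mathbb R$ converge uniformly to a constant $s$, and $x_j$ is a periodic solution of $Dx'=E_{s_j(t)}(t,x)$, then*

$$\liminf_j\Big|\int_0^1h_s(t,x_j(t))\,dt\Big|>0.$$

*Proof.* Since $\chi(M)=2$, Hopf's theorem gives a vector field with exactly two zeros $q^1,q^2$, each with linearization the identity. Lemma 7 then gives a force $W$ whose only periodic solutions are $q^1$ and $q^2$, with $\nabla W=cI$, $c>0$, at both.

*Step 1: joining $W$ to $P_0$.* Call a periodic solution $\gamma$ for a force $G$ *positive* if

$$Q(\xi)=\int_0^1\Big(|D\xi|^2-\langle R(\xi,\gamma')\gamma',\xi\rangle+\langle\nabla_\xi G,\xi\rangle\Big)dt>0$$

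for all nonzero periodic fields $\xi$ along $\gamma$. A positive solution is nondegenerate, because a periodic solution of the linearized equation has $Q=0$.

The two equilibria of $W$ are positive. So are the two core solutions for $P_0$. Indeed, in moving coordinates their form is

$$Q=\int_0^1\big(|\xi_N'|^2+|\xi_y'|^2+|\xi_y|^2\big)\,dt,\qquad \xi_N(1)=d\Phi\,\xi_N(0),$$

and $d\Phi$ has no eigenvalue 1.

By simple connectivity and general position, there are smooth homotopies $\gamma_s^i$, $i=1,2$, from $q^i$ to these core solutions, with $\gamma_s^1(t)\ne\gamma_s^2(t)$ for all $s,t$. Take them stationary near $s=0$ and $s=1$. Their graphs in $[0,1]\times\mathbb T\times M$ are disjoint submanifolds. We can therefore choose smooth forces $\widetilde G_s$, equal to $W$ near $s=0$ and to $P_0$ near $s=1$, for which both $\gamma_s^i$ are solutions. Put

$$\rho_s(t,q)=c_0\,|q-\gamma_s^1(t)|^2\,|q-\gamma_s^2(t)|^2,\qquad G_s=\widetilde G_s+C\,s(1-s)\operatorname{grad}\rho_s,$$

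where $c_0>0$ is chosen so that $\rho_s\le1$.

Along the two loops, $\operatorname{grad}\rho_s$ vanishes and the Hessian of $\rho_s$ is positive definite. Near the ends of the path the loops remain positive for every $C\ge0$. For large $C$ they are positive on the remaining compact interval as well. Fix such a $C$.

*Step 2: isolating the two solutions.* Put $K=\sup|G_s|$ and $I_s(x)=\int_0^1\rho_s(t,x(t))\,dt$. We claim there is $\eta\in(0,1)$ such that:

- (i) the loops $x\in A_K$ with $I_s(x)\le2\eta$ for some $s$ have bounded length;
- (ii) the only periodic solutions for $G_s$ with $I_s\le2\eta$ are $\gamma_s^1$ and $\gamma_s^2$.

For (i), use Lemma 5(c) with $4\delta<\min_{s,t}|\gamma_s^1(t)-\gamma_s^2(t)|$. If $x$ is long, then at one of the times $t$ and $t+\delta/L(x)$ it is at distance at least $\delta/8$ from both $\gamma_s^i$. Otherwise the chord would be shorter than $\delta/2$ or longer than $2\delta$. Thus $I_s(x)\ge\frac12c_0(\delta/8)^4$, which proves (i) for small $\eta$.

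If (ii) failed for all small $\eta$, there would be other solutions $x_j$ for $G_{s_j}$ with $s_j\to s$ and $I_{s_j}(x_j)\to0$. By (i) and Lemma 5(b), a subsequence would converge in $C^1$ to a loop with $I_s=0$, hence to one of the $\gamma_s^i$. This contradicts nondegeneracy and the implicit function theorem for the time-one map.

*Step 3: five stages.* In each row below, $s$ runs from 0 to 1.

| Stage | Force | Function |
|---|---|---|
| 1 | $W$ | $-(1-s)+s(\rho_0-\eta)$ |
| 2 | $G_s$ | $\rho_s-\eta$ |
| 3 | $P_0$ | $(1-s)(\rho_1-\eta)+s(\frac34-b)$ |
| 4 | $P_s$ | $\frac34-b$ |
| 5 | $P_1$ | $(1-s)(\frac34-b)+s$ |

Each stage has property $(*)$.

1. The only solutions are $q^1$ and $q^2$, and the integral is at most $-\eta$.
2. Failure would give $I_s(x_j)\to\eta$ along a subsequence. By (i), a further subsequence would converge to a solution for $G_s$ with $I_s=\eta$, contradicting (ii).
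3. By (ii) and Lemma 10, the integral is at most $-\min(\eta,\frac14)$ on the core solutions and at least $\min(\eta,\frac14)$ on all others.
4. By Lemma 10, the integral has absolute value at least $\frac14$.
5. There are no core solutions, so the integral is at least $\frac14$.

Reparametrize each stage to be stationary near its ends. Concatenate the stages over $[-1,1]$ and extend constantly in $s$. Property $(*)$ is local in $s$, so it is preserved. ∎

### 6.4 Making the parameter a coordinate

Let the circle act on $S^n\subset\mathbb R^{m+1}\times\mathbb C$ by rotating the last factor. The complement of the circle $\{0\}\times S^1$ is equivariantly diffeomorphic to $M\times\mathbb C$. We now write its points as $(x,y)$, with $y=y_1+iy_2$.

Choose an invariant metric on $S^n$ that is the product metric on $M\times\{|y|\le37\}$. The generator $\Xi$ of the action is a Killing field. It equals $(0,iy)$ on $M\times\mathbb C$ and vanishes only on $M\times\{0\}$.

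Take a smooth $\alpha:\mathbb C\to[0,1]$ equal to 1 for $|y|\le3$ and to 0 for $|y|\ge4$. For $0<\delta\le1/36$ define

$$Y(t,x,y)=\alpha(y)\big(h_{y_1}(t,x)+iy_2\big)+(1-\alpha(y))\,iy,$$

$$F_\delta(t,x,y)=\big(\alpha(y)E_{y_1}(t,x),\ \delta\,Y(t,x,y)\big).$$

For $|y|\ge4$ this equals $\delta\Xi$, so it extends smoothly to $S^n$. We show that it has no periodic solution when $\delta$ is small.

*Every periodic solution $z$ stays in $M\times\{|y|<36\}$.* Since $\Xi$ is Killing, $\frac d{dt}\langle\Xi,z'\rangle=\langle\Xi,F_\delta\rangle$. Hence

$$\int_0^1\langle\Xi,F_\delta\rangle\,dt=0. \tag{6}$$

The integrand is at least $-17\delta$ where $|y|\le4$, at least $16\delta$ where $4<|y|<36$, and positive everywhere else.

In the region $|y|\le36$ we have $|y''|\le36\delta\le1$. Suppose $z$ does not stay in $|y|<36$. Apply Lemma 9, with $r=4$ and $R=36$, to each visit. The time spent in $|y|\le4$ is then at most half the time spent in $4<|y|<36$. The integral in (6) is therefore positive, a contradiction.

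*There is no periodic solution for small $\delta$.* Suppose $(x^j,y^j)$ are periodic solutions for $\delta_j\to0$. Since $y^j$ is periodic and $|(y^j)''|\le36\delta_j$, a subsequence of $y^j$ converges uniformly to a constant $y$. We may also assume

$$\int_0^1h_{y_1}(t,x^j(t))\,dt\longrightarrow H\in[-1,1].$$

Here $H=\operatorname{sign}y_1$ if $|y_1|\ge1$. Periodicity gives $\int_0^1Y(t,x^j,y^j)\,dt=0$, so in the limit

$$\alpha(y)(H+iy_2)+(1-\alpha(y))\,iy=0. \tag{7}$$

Suppose $|y|\ge2$. Then $Hy_1+y_2^2\ge1$, as one sees by treating $|y_1|\ge1$ and $|y_1|<1$ separately. Taking the real inner product of (7) with $y$ gives $\alpha(y)=0$. Equation (7) then gives $y=0$, a contradiction.

Suppose $|y|<2$. Then (7) gives $H=0$. But for large $j$ we have $\alpha(y^j)\equiv1$, so $x^j$ solves $Dx'=E_{y_1^j(t)}(t,x)$. Property $(*)$ gives $H\ne0$, again a contradiction.

Hence $F=F_\delta$ has no periodic solution for sufficiently small $\delta>0$. This proves Theorem 4. ∎
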